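\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Oo}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\CW}{\bar{\mathrm c}_{\mathrm{HZ}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Periodic orbits near a symplectic submanifold]{Periodic orbits near a
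symplectic submanifold without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Ginzburg and G\"urel. Let $H$ be
supported in a tubular neighborhood, of small radius $R$, of a closed
symplectic submanifold $M$, and let $H$ be equal to its maximum near $M$. If
$\max H>\pi R^2$, then $H$ has a non-trivial contractible one-periodic orbit
with action in $(\max H,\,\max H+\pi R^2]$. In place of the original
hypotheses on the ambient manifold, we assume only that the symplectic form
vanishes on $\pi_2(M)$. The relative almost existence theorem follows.

The proof uses one Cauchy--Riemann problem on the two-sphere and one energy
identity. The only solution which has to be known explicitly is a constant map.
\end{abstract}

\maketitle

\section{Introduction}

By the almost existence theorem of H. Hofer and E. Zehnder, \cite{HZ}, and
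M. Struwe, \cite{St}, the regular values of a proper Hamiltonian on $\R^{2n}$
whose levels have no periodic orbits form a set of measure zero. V. Ginzburg
and B. G\"urel, \cite{GG}, sharpening a result of \cite{CGK}, obtained the same
conclusion for the low levels of a function with minimum along a closed
symplectic submanifold $M$ of a geometrically bounded, symplectically
aspherical manifold. They derived it from a theorem on one-periodic orbits: a
Hamiltonian $H$, supported near $M$ and having a sufficiently high plateau
around $M$, has a contractible one-periodic orbit with action above $\max H$.
Their proof squeezes $H$ between two model functions and computes a
continuation map in filtered Floer homology, by means of Morse--Bott theory and
a calculation of Conley--Zehnder indices.

The purpose of this paper is to prove that theorem directly. We retain the
sharp constant, the exact period, and the bounds on the action, and we allow
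$H$ to change sign.

Several other approaches to periodic orbits near $M$ have appeared since
\cite{GG}. E. Kerman, \cite{Ke}, carried the squeezing argument out on the
chain level. Under a homological condition on the normal bundle, he treated
non-negative Hamiltonians whose plateau need not contain $M$. Versions of Floer
homology localized near $M$ were used by Ginzburg and G\"urel, \cite{GG2}, and
by M. Usher, \cite{Us}, to find orbits on all low levels near a Morse--Bott
minimum. The almost existence theorems of L. Macarini, \cite{Ma}, F. Schlenk,
\cite{Sc}, and G\"urel, \cite{Gu}, use stabilization or displacement, and rest
on capacity bounds for products with a disk or on Floer-theoretic action
selectors. G. Lu, \cite{Lu}, bounded the ordinary Hofer--Zehnder capacity of a
neighborhood of an arbitrary $M$, using Gromov--Witten invariants and virtual
cycles. These results go beyond ours in various directions. However, capacity
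bounds alone give neither the period nor the action of the orbit, and all
proofs of the full statement known to us go through filtered Floer homology.

Our argument takes place in the total space of the normal bundle to $M$ and has
two steps.

The first step is to produce solutions of Floer's equation on the plane, with
the Hamiltonian term switched on along a neck of finite length $L$. The
solutions send the origin to $M$ and have at most a simple pole at infinity,
with leading coefficient on a given ray. When this coefficient is zero, the
only solution is constant. A compact one-manifold cannot have just one boundary
point, so some solution must move the unit disk a definite distance away from
$M$.

The second step is to let $L$ go to infinity. The energy is at most $\pi R^2$,
and hence some circle in the neck is almost a periodic orbit. These circles
cannot escape to infinity, for their winding number would then be an integer
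between $\max H/\pi R^2$ and $3/2$. Their limit is the required orbit.

Thus we need no homology theory, gluing, non-degenerate perturbations, indices
of orbits, or Gromov--Witten invariants. Fredholm theory is used only on the
sphere, and in the limit $L\to\infty$ only loops, rather than curves, have to
converge.

Several of the ideas are borrowed. The conditions at zero and infinity are
non-linear versions of the two linked sets in the minimax argument of Hofer and
Zehnder, \cite[Chapter 3]{HZ}; a different, fiberwise, version of that argument
appears in \cite{GK}. Continuation from a constant solution is due to
M. Gromov, \cite{Gr}. The closest precedents are the papers of A. Floer,
Hofer, and C. Viterbo, \cite{FHV,HV}, where orbits are detected by perturbed
holomorphic spheres constrained at two points. There one starts from a
non-trivial count of non-constant spheres and turns the Hamiltonian on
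gradually, which leaves the period undetermined. Long capped necks are used in
place of Floer homology in \cite[Section 6.4]{HZ} and \cite{AHS}. In working
inside the normal bundle we follow \cite{Us}. What appears to be new is the
particular boundary value problem, together with the winding number estimate,
which replaces convexity at infinity.

The results are stated in Section \ref{sec:results}. Section \ref{sec:prelim}
describes the geometry of the normal bundle and lists the textbook facts we
use. The main theorem is proved in Section \ref{sec:proof} and its corollaries
in Section \ref{sec:capacity}.

\section{Periodic orbits near a symplectic submanifold}
\label{sec:results}

Throughout the paper, $(W,\omega)$ is a symplectic manifold, $M\subset W$ is a
closed symplectic submanifold of positive codimension, and $\sigma=\omega|_M$.
Nothing is lost by taking $M$ connected. Our standing assumption is that
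\begin{equation}
\label{eq:asph}
\sigma|_{\pi_2(M)}=0 .
\end{equation}
We write $U_R$ for a symplectic tubular neighborhood of $M$ of radius $R$ and
$\kappa\geq 0$ for a bound on the curvature of the normal connection; see
Section \ref{sec:tubular}.

\subsection{One-periodic orbits}
For an open neighborhood $U$ of $M$, let $\Hh(U,M)$ consist of the smooth
compactly supported functions $H\colon U\to\R$ such that $H\equiv\max H$ near
$M$. Our signs are those of \cite{GG}. Namely, $i_{X_H}\omega=-dH$, and the
action of a loop $y\colon S^1=\R/\Z\to U_R$ bounding a disk $\bar y$ in $U_R$ is
$$
A_H(y)=-\int \bar y^*\omega+\int_0^1H(y(t))\,dt .
$$
By \eqref{eq:asph}, the choice of the disk is immaterial.

\begin{Theorem}
\label{thm:main}
Assume that $3\kappa R^2\leq 1$. Then every $H\in\Hh(U_R,M)$ with
$\max H>\pi R^2$ has a non-trivial one-periodic orbit $y$, contractible in
$U_R$, such that
$$
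\max H<A_H(y)\leq \max H+\pi R^2 .
$$
\end{Theorem}

\begin{Remark}
When $W$ is geometrically bounded and symplectically aspherical,
\eqref{eq:asph} holds and we recover \cite[Theorem 5.1]{GG}. This is the
quantitative form of the main theorem of that paper, which concerns an
arbitrary small neighborhood $U$ and follows by taking $U\subset U_R$. For
$W=M\times\R^{2n}$ we have $\kappa=0$, so that $R$ is unrestricted.
\end{Remark}

\subsection{Relative capacity and almost existence}
Call $H\in\Hh(U,M)$ \emph{admissible} if it has no non-trivial orbits of period
at most one which are contractible in $W$. The restricted relative
Hofer--Zehnder capacity $\CW(U,M)$ of \cite{GG} is the supremum of $\max H$
over admissible functions.

\begin{Corollary}
\label{cor:cap}
Assume that $3\kappa R^2\leq 1$. Then $\CW(U_R,M)=\pi R^2$. Moreover, every
smooth $H$ with compact support in $U_R$ and $\min_MH>\pi R^2$ has a
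non-trivial contractible orbit of period at most one.
\end{Corollary}

\begin{Corollary}[Relative almost existence]
\label{cor:ae}
Let $F$ be a smooth function on a neighborhood of $M$, vanishing on $M$ and
positive elsewhere. Then, for almost every small $\eps>0$, there is a
non-trivial periodic orbit on the level $F=\eps$ which is contractible in $W$.
\end{Corollary}

As in \cite{GG}, this applies to the kinetic energy on the cotangent bundle of
$M$ twisted by $\sigma$. It gives contractible closed trajectories of a charge
in the magnetic field $\sigma$ for almost all small energies.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Two-forms on the normal bundle}
\label{sec:tubular}
Let $E\to M$ be the symplectic normal bundle, with a compatible Hermitian
structure and a Hermitian connection $\nabla$ of curvature $\Omega$. We
identify $M$ with the zero section and $\sigma$ with its pull-back to $E$, and
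denote the real inner product by $\langle\cdot,\cdot\rangle$. A vector
$Y\in T_\xi E$ has a horizontal part $Y_0$ and a vertical part $Y^v$. For
$\xi\neq0$, we split the latter as $Y^v=Y_1+Y_2$ with $Y_1\in\C\xi$ and
$Y_2\perp\C\xi$. Set
$$
\theta(Y)=\langle i\xi,Y^v\rangle,\qquad h=\pi|\xi|^2,\qquad
\alpha=\frac{\theta}{2h}.
$$
The form $\alpha$ is defined on $E\smallsetminus M$. It is the pull-back, under
the radial projection, of a connection form on the principal $\R/\Z$-bundle
$S(E)\to\PP(E)$, where $S(E)$ is the unit sphere bundle.

For small $R$, the set $U_R=\{|\xi|<R\}$ with the form
$\sigma+\frac12d\theta=\sigma+d(h\alpha)$ is symplectomorphic to a neighborhood
of $M$ in $W$. This is what is meant by a symplectic tubular neighborhood of
radius $R$.

Fix an almost complex structure $J$ on $M$ compatible with $\sigma$, and give
$M$ the associated metric. Extend $J$ to $E$ by lifting it to the horizontal
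spaces and letting it act as $i$ on the fibers. Let $\kappa$ be a constant such
that $\|\Omega(Y_0,JY_0)\|\leq\kappa|Y_0|^2$ for all $Y_0\in TM$, where
$\|\cdot\|$ is the operator norm.

For a smooth function $f$ on $[0,\infty)$ with $f(h)=h$ near zero, set
$$
\omega_f=\sigma+d\big(f(h)\alpha\big)
\quad\text{and}\quad
|Y|_f^2=\omega_f(Y,JY).
$$
Since $f(h)\alpha$ is smooth on all of $E$, the closed form $\omega_f$ vanishes
on $\pi_2(E)$.

\begin{Lemma}
\label{lem:tame}
Assume that $3\kappa R^2\leq1$, $f'\geq0$, and $f\leq3\pi R^2$. Then, on
$E\smallsetminus M$,
\begin{equation}
\label{eq:tame}
|Y|_f^2\geq\frac12|Y_0|^2+f'(h)|Y_1|^2+\frac{f(h)}{h}|Y_2|^2 .
\end{equation}
In particular, $|Y|_f^2\geq 0$ on $E$, and $\omega_f$ tames $J$ when $f'>0$.
\end{Lemma}

\begin{proof}
Differentiating $\theta=\langle i\xi,\nabla\xi\rangle$ and $h$, we obtain
$$
\tfrac12 d\theta(Y,JY)=|Y^v|^2+\tfrac12\langle i\xi,\Omega(Y_0,JY_0)\xi\rangle,
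\qquad (dh\wedge\alpha)(Y,JY)=|Y_1|^2 .
$$
As $h\,d\alpha=\frac12d\theta-dh\wedge\alpha$, it follows that
$$
|Y|_f^2=|Y_0|^2+f'(h)|Y_1|^2+\frac{f(h)}{h}|Y_2|^2
+\frac{f(h)}{2h}\langle i\xi,\Omega(Y_0,JY_0)\xi\rangle .
$$
The last term is at most $\kappa f(h)|Y_0|^2/2\pi\leq|Y_0|^2/2$ in absolute
value. Along $M$, we simply have $|Y|_f^2=|Y_0|^2+|Y^v|^2$.
\end{proof}

\subsection{The Cauchy--Riemann equation}
We use the following standard facts. The first five can be found in \cite{MS}
at the places indicated.

\begin{itemize}
\item[(F1)] \emph{The Calder\'on--Zygmund inequality} (Section B.2). For
compactly supported $\eta\colon\C\to\C^m$, we have
$\|d\eta\|_{L^4}\leq C_0\|(\partial_1+i\partial_2)\eta\|_{L^4}$. Hence, the
sections of a holomorphic vector bundle over $S^2$ satisfy
$\|\eta\|_{W^{1,4}}\leq C(\|\db\eta\|_{L^4}+\|\eta\|_{L^4})$.

\item[(F2)] \emph{Regularity} (Theorems B.4.1 and B.4.2, applied to graphs).
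For smooth $\nu$, the $W^{1,4}$-solutions of $\db_Ju=\nu(z,u)$ are smooth. A
sequence of solutions which takes values in a compact set and is bounded in
$W^{1,4}$ has a $C^\infty_{\mathrm{loc}}$-convergent subsequence.

\item[(F3)] \emph{The Fredholm property} (Theorem C.1.10). A real linear
Cauchy--Riemann operator $W^{1,4}\to L^4$ over $S^2$ is Fredholm, and its index
depends only on the rank and the degree of the bundle. The operator $\db$ is
onto for the trivial line bundle and for $\Oo(1)$.

\item[(F4)] \emph{Removal of singularities} (Theorem 4.1.2). A $J$-holomorphic
map $\C\to M$ of finite energy extends to a $J$-holomorphic sphere.

\item[(F5)] \emph{Unique continuation} (a consequence of Theorem 2.3.5). Let
$\eta\in W^{1,4}$ solve $\db\eta+B\eta=0$ on a connected surface, where $B$ is
a matrix-valued $(0,1)$-form of class $L^4$. If $\eta$ vanishes on a non-empty
open set, then $\eta\equiv 0$.

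\item[(F6)] \emph{Monotonicity}, \cite[Proposition 4.3.1]{Si}. Let $S$ be a
compact subset of a symplectic manifold with a tame almost complex structure.
For every small $r>0$, there is $\eps>0$ with the following property. A
non-constant proper holomorphic map from a connected surface to an open
$r$-ball centered on $S$, passing through the center, has symplectic area at
least $\eps$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Planes with a pole}
Extend $H$ by zero to all of $E$ and set
$$
a=\pi R^2,\qquad c=\max H>a,\qquad G=c-H\geq0,\qquad X=-X_H .
$$
Thus $X$ is a compactly supported vector field on $E$. Pick $\delta>0$ and
$a_0<a$ such that $G=0$ on $U_{2\delta}$ and $\supp H\subset\{h<a_0\}$.

By a \emph{profile} we mean a smooth non-decreasing function
$f\colon[0,\infty)\to[0,3a]$ with $f(h)=h$ on $[0,a_0]$. For every profile,
Lemma \ref{lem:tame} applies and $\omega_f(\cdot,X)=dG$. For a loop $x$
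bounding a disk $\bar x$ in $E$, set
$$
\Aa_f(x)=\int\bar x^*\omega_f-\int_0^1G(x(t))\,dt .
$$
We single out one profile $g$ with $g'>0$ and $\sup g=a$, and use
$|\cdot|_g$ as the Riemannian metric on $E$.

It suffices to find a contractible one-periodic orbit $x$ of $X$ such that
\begin{equation}
\label{eq:goal}
0<\Aa_g(x)\leq a .
\end{equation}
Indeed, $\Aa_g=-G\leq0$ on constant loops, so $x$ is non-trivial. Hence, $x$
lies in $\{h<a_0\}$ and is contractible there. On this set $\omega_g=\omega$.
Therefore, $y(t)=x(-t)$ is an orbit of $X_H$ with $A_H(y)=c+\Aa_g(x)$.

Write $z=e^{2\pi(s+it)}$ on $\C\smallsetminus\{0\}$ and let $D$ be the closed
unit disk. Fix a point $p\in M$ and a unit vector $q\in E_p$. Given $L>0$,
choose a smooth compactly supported function $\beta\colon\R\to[0,1]$ which is
equal to one on $[0,L]$ and non-increasing on $[0,\infty)$. Let $\Mm_L$ be the
set of smooth maps $u\colon\C\to E$ satisfying
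\begin{equation}
\label{eq:floer}
\partial_su+J\big(\partial_tu-\beta(s)X(u)\big)=0
\end{equation}
and the following conditions, in which products and norms are fiberwise:
\begin{itemize}
\item[(P1)] $u(0)\in M$;
\item[(P2)] $v(z)=z^{-1}u(z)$ extends smoothly over $z=\infty$, and
$v(\infty)=\lambda q$ for some $\lambda=\lambda(u)\geq0$;
\item[(P3)] $|u|\leq\delta$ on $D$.
\end{itemize}
For instance, the constant map $u\equiv p$ belongs to $\Mm_L$ and has
$\lambda=0$.

We also view $u$ as a pair $(w,\xi)$, where $w$ is the projection of $u$ to $M$
and $\xi$ is a section of $w^*E$. By (P2), $w$ extends to
$S^2=\C\cup\{\infty\}$ with $w(\infty)=p$, and $\xi$ extends to a section of
$w^*E\otimes\Oo(1)$. Equation \eqref{eq:floer} takes the form
\begin{equation}
\label{eq:split}
\partial_sw+J\partial_tw=\beta\,JX_0(u),\qquad
\nabla_s\xi+i\nabla_t\xi=\beta\, iX^v(u).
\end{equation}
Where $\beta=0$, these equations are preserved when $\xi$ is multiplied by a
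holomorphic function. In particular, $v$ is $J$-holomorphic near $\infty$.

The theorem rests on the following existence result, proved in Section
\ref{sec:existence}.

\begin{Proposition}
\label{prop:exist}
For every $L>0$, there exists $u\in\Mm_L$ with $\max_D|u|=\delta$.
\end{Proposition}

Both in proving and in applying the proposition, we need to control the energy
$$
\Ee_f(u,\tau)=\int_{-\infty}^{\tau}\int_0^1|\partial_su|_f^2\,dt\,ds .
$$
Note that $\Mm_L$ is defined without reference to a profile. Hence, each
solution obeys the next lemma for all profiles at once.

\begin{Lemma}
\label{lem:energy}
Let $u\in\Mm_L$. Then, for every profile $f$ and every $\tau\in[0,L]$,
\begin{equation}
\label{eq:energy}
0\leq\Ee_f(u,\tau)=\Aa_f\big(u(\tau,\cdot)\big)\leq\sup f .
\end{equation}
Furthermore, if $\lambda(u)=0$, then $u\equiv p$.
\end{Lemma}

\begin{proof}
By \eqref{eq:floer}, we have $J\partial_su=\partial_tu-\beta X$, and so
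$$
0\leq|\partial_su|_f^2=\omega_f(\partial_su,\partial_tu)
-\beta\,\partial_s(G\circ u).
$$
By (P3), $G\circ u=0$ for $s\leq0$. Integrating over $s\leq\tau$, we obtain the
equality in \eqref{eq:energy}. Now integrate over all $s$, treating the last
term by parts. Since $\beta'\cdot(G\circ u)\leq0$ everywhere and
$\int_{S^2}w^*\sigma=0$, Stokes' formula yields
\begin{equation}
\label{eq:total}
\Ee_f(u,\infty)\leq\int_\C u^*\omega_f
=\lim_{s\to\infty}\int_{u(s,\cdot)}f(h)\alpha .
\end{equation}

If $\lambda>0$, then $h(u)\to\infty$ as $z\to\infty$, and
$u^*\alpha=dt+v^*\alpha$, where $v^*\alpha$ is smooth near $\infty$. Thus the
limit in \eqref{eq:total} is $\sup f$.

If $\lambda=0$, trivialize $E$ near $p$ and write $v=(w,\eta)$. The
differential of $v$ at $\infty$ is complex linear, and hence
$\eta=\eta_1\zeta+O(|\zeta|^2)$ in the coordinate $\zeta=1/z$. As $\eta$ is
smooth, the loops $u(s,\cdot)=(w,\eta/\zeta)$ converge in $C^1$ to the constant
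loop $(p,\eta_1)$. Thus the limit in \eqref{eq:total} is zero. Taking $f=g$, we
see that $\partial_su\equiv0$. Therefore, $u\equiv u(0)\in M$, and this point
is $w(\infty)=p$.
\end{proof}

\subsection{From planes to a periodic orbit}
For $L=1,2,\ldots$, let $u_L$ be given by Proposition \ref{prop:exist}. Since
$\Ee_g(u_L,L)\leq a$ and $J$ preserves $|\cdot|_g$, there is $s_L\in[0,L]$ such
that the contractible loop $x_L=u_L(s_L,\cdot)$ satisfies
\begin{equation}
\label{eq:almost}
\int_0^1|\dot x_L-X(x_L)|_g^2\,dt\leq\frac aL .
\end{equation}

\subsubsection{The loops do not escape}
\label{sec:escape}
Suppose that $\min h(x_L)\to\infty$ along a subsequence. Then, for large $L$,
we have $X=0$ and $G=c$ on $x_L$, and the length of $x_L$ tends to zero by
\eqref{eq:almost}. On $\{h\geq a_0\}$, inequality \eqref{eq:tame} gives
$$
|Y|_g^2\geq\frac12|Y_0|^2+\frac{a_0}{h}|Y_2|^2,
$$
and the right hand side is the pull-back of a Riemannian metric on the closed
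manifold $\PP(E)$. Hence, the lengths of the projections of $x_L$ to $\PP(E)$
and to $M$ also tend to zero. Set
$$
k_L=\int_{x_L}\alpha\quad\text{and}\quad \eps_L=\int\bar x_L^*\sigma .
$$
Modulo $\Z$ and up to sign, $k_L$ is the holonomy of $S(E)\to\PP(E)$ along a
short loop. By \eqref{eq:asph}, $\eps_L$ can be computed using a small disk in
$M$. Thus
\begin{equation}
\label{eq:integer}
\operatorname{dist}(k_L,\Z)\to0\quad\text{and}\quad\eps_L\to0 .
\end{equation}

If a profile $f$ is equal to a constant $b$ near infinity, then
$\Aa_f(x_L)=\eps_L+bk_L-c$ for large $L$. Let us apply the lower bound in
\eqref{eq:energy} with $b=a$ and the upper bound with $b=3a$:
$$
0\leq\eps_L+ak_L-c\quad\text{and}\quad\eps_L+3ak_L-c\leq3a .
$$
Together, these inequalities give $2ak_L\leq3a$. Therefore,
$$
\frac{c-\eps_L}{a}\leq k_L\leq\frac32 .
$$
Since $c/a>1$, this contradicts \eqref{eq:integer}.

\subsubsection{Convergence}
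We conclude that all loops $x_L$ meet $\{h\leq T\}$ for some $T\geq a_0$.
Outside this compact set $X=0$, so the part of $x_L$ lying outside has length
at most $\sqrt{a/L}$. Hence, $x_L\subset\{h\leq T+1\}$ for large $L$. By
\eqref{eq:almost}, the loops are then bounded in $W^{1,2}$, and a subsequence
converges uniformly to a contractible loop $x$. Using \eqref{eq:almost} again,
we see that the convergence is in $W^{1,2}$ and that $\dot x=X(x)$. Moreover,
$$
\Aa_g(x)=\lim\Aa_g(x_L)=\lim\Ee_g(u_L,s_L)\leq a .
$$

\subsubsection{The action is positive}
As $X=0$ on $U_{2\delta}$, the orbit $x$ is either a single point or disjoint
from $U_{2\delta}$. In both cases, $x$ misses at least one of the two disjoint
sets $M$ and $\{|\xi|=\delta\}$. Call this set $S$. Pick a small $r>0$ such
that the closed $r$-neighborhood of $S$ lies in $U_{2\delta}$ and misses $x$,
and hence misses $x_L$ for large $L$.

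By (P1) and the choice of $u_L$, there is $z_L\in D$ with $u_L(z_L)\in S$. Let
$B$ be the open $r$-ball centered at $u_L(z_L)$. Restrict $u_L$ to the disk
$\{|z|\leq e^{2\pi s_L}\}$ and let $\Sigma$ be the component of $u_L^{-1}(B)$
containing $z_L$. The boundary of the disk is mapped outside $B$, so
$u_L\colon\Sigma\to B$ is proper and non-constant. It is $J$-holomorphic,
because $X=0$ on $B$. By (F6),
$$
\Ee_g(u_L,s_L)\geq\int_\Sigma u_L^*\omega_g\geq\eps>0,
$$
where $\eps$ is independent of $L$. Thus $\Aa_g(x)>0$. This establishes
\eqref{eq:goal} and reduces the theorem to Proposition \ref{prop:exist}.

\subsection{Proof of Proposition \ref{prop:exist}}
\label{sec:existence}
From now on $L$ is fixed. We first show that $\Mm_L$ is compact. Give $S^2$ the
round metric and $\Oo(1)$ a Hermitian metric. Since $\beta$ and $X$ have
compact support, \eqref{eq:split} implies that
\begin{equation}
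\label{eq:bounded}
|\db_Jw|\leq C\quad\text{and}\quad|(\nabla\xi)^{0,1}|\leq C
\quad\text{on } S^2.
\end{equation}
Here and below, $C$ stands for constants independent of $(w,\xi)\in\Mm_L$.

\subsubsection{Bounds in the base}
We claim that $\|dw\|_{L^4}\leq C$. This is the usual bubbling argument.

Cover $M$ by finitely many bounded charts in which $|J-i|\leq1/(2C_0)$, with
$C_0$ as in (F1). Choose $\eps>0$ so that every closed $\eps$-ball lies in one
of the charts. Assume that $w$ maps a disk into an $\eps$-ball and that $\chi$
is a cut-off function supported in this disk. Then, in the chart,
$$
\|d(\chi w)\|_{L^4}\leq
C_0\|(\partial_1+J(w)\partial_2)(\chi w)\|_{L^4}+\tfrac12\|d(\chi w)\|_{L^4}.
$$
The first term on the right involves only $w$ and $\db_Jw$. We thus have a
\emph{local estimate}: on the concentric disk of half the radius,
$\|dw\|_{L^4}$ is bounded in terms of the radius and $\sup|\db_Jw|$.

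Let $r(w)\in(0,\infty]$ be the least distance between two points of $S^2$ whose
images are at least $\eps$ apart. By the local estimate, it suffices to bound
$r(w)$ away from zero. Suppose that $r(w_k)\to0$. Rotating the sphere, we may
assume that $r(w_k)$ is realized by the points $0$ and $z_k$, where $z_k\to0$.
Set $\tilde w_k(z)=w_k(z_kz)$. Then $\tilde w_k(0)$ and $\tilde w_k(1)$ are at
least $\eps$ apart, and $\db_J\tilde w_k\to0$ uniformly. For large $k$, every
disk of radius $1/2$ in $\C$ is mapped by $\tilde w_k$ into an $\eps$-ball. By
the local estimate, a subsequence converges, locally uniformly and weakly in
$W^{1,4}_{\mathrm{loc}}$, to a non-constant $J$-holomorphic map $\C\to M$. This
map has finite energy, since
$$
\frac12\int_{S^2}|dw_k|^2=\int_{S^2}w_k^*\sigma+\int_{S^2}|\db_Jw_k|^2\leq C
$$
by \eqref{eq:asph} and \eqref{eq:bounded}. By (F4), we obtain a sphere of
positive symplectic area in $M$, which contradicts \eqref{eq:asph}.

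\subsubsection{Bounds in the fiber}
Realize $E$ as a direct summand of $M\times\C^N$ and extend $\nabla$ to a
direct sum connection $d+\Gamma$. Then $\xi$ is a section of the fixed bundle
$\C^N\otimes\Oo(1)$, and
$$
(\nabla\xi)^{0,1}=\db\xi+B_w\xi,\quad\text{where } B_w=(w^*\Gamma)^{0,1}.
$$
By the previous step, $\|B_w\|_{L^4}\leq C$. Thus (F1) and \eqref{eq:bounded}
give
\begin{equation}
\label{eq:fiber}
\|\xi\|_{W^{1,4}}\leq C(1+\|\xi\|_{L^\infty}).
\end{equation}

Suppose that $\|\xi_k\|_{L^\infty}\to\infty$ for a sequence in $\Mm_L$. By
\eqref{eq:fiber}, after passing to a subsequence, the sections
$\xi_k/\|\xi_k\|_{L^\infty}$ converge uniformly and weakly in $W^{1,4}$ to some
$\eta\neq0$. We may also assume that $B_{w_k}\to B$ weakly in $L^4$. Then
$\db\eta+B\eta=0$ by \eqref{eq:bounded}, while $\eta=0$ on $D$ by (P3). This
contradicts (F5).

Therefore, $\Mm_L$ is bounded in $W^{1,4}$. Conditions (P1)--(P3) are closed.
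Applying (F2) to $u$ on disks in $\C$ and to $v$ near $\infty$, we conclude
that $\Mm_L$ is compact in the $C^\infty$-topology over $S^2$.

\subsubsection{The parity argument}
Suppose that the proposition fails, i.e., $\max_D|u|<\delta$ for all
$u\in\Mm_L$. Consider the pairs $u=(w,\xi)$ of class $W^{1,4}$ over $S^2$ such
that
$$
u(0)\in M,\qquad v(\infty)=\lambda q\ \text{ with }\lambda\geq0,\qquad
\max_D|u|<\delta .
$$
These are sections of a fixed smooth fiber bundle over $S^2$, with fiber $E$
and transition map $v=z^{-1}u$, subject to constraints at two points and to an
open condition. They form a Banach manifold with boundary $\{\lambda=0\}$. Let
$\Bb$ be the connected component containing the constant map $p$.

Equation \eqref{eq:floer} is the vanishing of a smooth section $\Ff$ of the
bundle over $\Bb$ whose fiber consists of the $(0,1)$-forms of class $L^4$ with
values in $w^*TM\oplus(w^*E\otimes\Oo(1))$. By (F2), the zero set of $\Ff$ is
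$Z=\Mm_L\cap\Bb$. Under our assumption, $Z$ is closed in $\Mm_L$ and hence
compact. The linearization of $\Ff$ at a zero is a real linear Cauchy--Riemann
operator restricted to a subspace of fixed finite codimension. By (F3), it is
Fredholm and has the same index at all points of $Z$.

By Lemma \ref{lem:energy}, the only zero on $\partial\Bb$ is the constant map
$p$. As $X=0$ near $p$, the linearization there is the standard operator $\db$
on $T_pM\oplus(E_p\otimes\Oo(1))$. Without the constraints, this operator is
onto and its kernel consists of the pairs $(\hat w,\hat\xi)$, where $\hat w$ is
constant and $\hat\xi=\xi_0+\xi_1z$. The tangent space to $\partial\Bb$ is
given by
$$
\hat w(\infty)=0,\qquad\hat\xi(0)=0,\qquad(z^{-1}\hat\xi)(\infty)=0,
$$
and is therefore a complement to this kernel. Thus the linearization of
$\Ff|_{\partial\Bb}$ at $p$ is an isomorphism, and $\Ff$ has index one.

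Since $Z$ is compact, finitely many smooth inhomogeneous terms
$\nu_1,\ldots,\nu_l$ span the cokernel of the linearization at every point of
$Z$. Near $Z\times\{0\}$, the set
$$
\Big\{(u,\mu)\in\Bb\times\R^l\ \Big|\ \Ff(u)=\sum\mu_j\nu_j(u)\Big\}
$$
is then an $(l+1)$-dimensional manifold with boundary. Let $Q$ be a compact
neighborhood of $Z\times\{0\}$ in this manifold. The fiber of the projection
$Q\to\R^l$ over zero is $Z\times\{0\}$, so the nearby fibers avoid the frontier
of $Q$. The only point over zero with $\lambda=0$ is $(p,0)$, and near this
point the boundary $\{\lambda=0\}$ projects diffeomorphically onto a
neighborhood of zero. By Sard's theorem, the fiber over a generic small $\mu$
is a compact one-manifold with exactly one boundary point. This is impossible,
and the proof of Proposition \ref{prop:exist} and Theorem \ref{thm:main} is
complete. \qed

\subsection{Discussion}

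\begin{Example}
When $G$ is a function of $h$, the planes can be written down. The map
$u=r(s)e^{2\pi it}q$ solves \eqref{eq:floer} if and only if
$$
r'=2\pi\big(1-\beta(s)G'(\pi r^2)\big)r,
$$
and the solution with $r(0)=\delta$ is as in Proposition \ref{prop:exist}.
Along the neck, $r$ increases towards the first level on which $G'=1$. Such a
level exists, for $G$ rises by $c>a$ over an interval shorter than $a$. It is
the level denoted by $x_1$ in \cite{GG}. When $c<a$, we may have $G'<1$
everywhere. Then the loops $x_L$ do escape, with $k_L=1$.
\end{Example}

\begin{Remark}
The proof does not use that $H$ is autonomous. Let $H$ be compactly supported
in $S^1\times U_R$, and let every $H_t$ be equal to its maximum on a fixed
neighborhood of $M$. Set
$$
G_t=\max H_{-t}-H_{-t},\qquad X_t=-X_{H_{-t}},\qquad c=\int_0^1\max H_t\,dt .
$$
Then $G_t\geq0$ vanishes near $M$, and $\int_0^1G_t(x_L)\,dt=c$ for the loops
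in Section \ref{sec:escape}. Hence, if $c>\pi R^2$, the same argument gives a
non-trivial contractible one-periodic orbit with action in $(c,\,c+\pi R^2]$.
In particular, $\max H_t$ may depend on time, a point left open in
\cite[Section 2.1]{GG}.
\end{Remark}

\section{Capacity and almost existence: proofs}
\label{sec:capacity}

The arguments in this section are standard; see \cite{GG}, \cite[Section
4.2]{HZ}, and \cite{St}. We include them to keep the paper self-contained.

\subsection{Proof of Corollary \ref{cor:cap}}
Theorem \ref{thm:main} gives $\CW(U_R,M)\leq\pi R^2$. The flow of $h$ is the
fiberwise rotation, with minimal period one away from $M$. Hence, a function
$\varphi(h)\in\Hh(U_R,M)$ with $-1<\varphi'\leq0$ is admissible. Its maximum
can be arbitrarily close to $\pi R^2$, which proves the opposite inequality.

Next, let $\min_MH>\pi R^2$. Choose $\varphi\colon\R\to\R$ with $\varphi(0)=0$
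and $0\leq\varphi'\leq1$, equal to a constant greater than $\pi R^2$ on a
neighborhood of $[\min_MH,\infty)$. Theorem \ref{thm:main} applies to
$\varphi\circ H$. The resulting orbit is a reparametrized orbit of $H$ with
period $\varphi'(H)\leq1$. \qed

\subsection{Proof of Corollary \ref{cor:ae}}
Restrict $F$ to a small neighborhood $U_R$. For small $\eps>0$, the set
$V_\eps=\{F<\eps\}$ has compact closure in $U_R$. The function
$\gamma(\eps)=\CW(V_\eps,M)$ is non-decreasing and, by Corollary \ref{cor:cap},
finite. Therefore, almost every small $\eps$ is both a regular value of $F$ and
a point of differentiability of $\gamma$. Fix such an $\eps$ and a constant
$N>\gamma'(\eps)+1$.

For small $\tau>0$, take an admissible $H\in\Hh(V_\eps,M)$ with
$\max H>\gamma(\eps)-\tau$. Take also a function $\varphi$ with
$-3N\leq\varphi'\leq0$, equal to $N\tau$ on $(-\infty,\eps]$ and to zero on
$[\eps+\tau/2,\infty)$. Then $K=H+\varphi\circ F$ belongs to
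$\Hh(V_{\eps+\tau},M)$, and
$$
\max K>\gamma(\eps)+(N-1)\tau>\gamma(\eps+\tau).
$$
Hence, $K$ has a non-trivial contractible orbit of period at most one. On the
invariant set $V_\eps$ the flows of $K$ and $H$ coincide, so this orbit lies in
$\{\eps\leq F\leq\eps+\tau\}$. Up to parametrization, it is an orbit of $F$ with
period at most $3N$, and one of its iterates has period in $[3N,6N]$. Let
$\tau\to0$. By the Arzel\`a--Ascoli theorem, a subsequence of these iterates
converges to a contractible periodic orbit on the level $F=\eps$. The limit is
non-trivial, because $\eps$ is a regular value. \qed

\begin{thebibliography}{CGK}

\bibitem[AHS]{AHS}
A. Abbondandolo, C. Haug, F. Schlenk, A simple construction of an action
selector on aspherical symplectic manifolds, arXiv:1902.00731.

\bibitem[CGK]{CGK}
K. Cieliebak, V.L. Ginzburg, E. Kerman, Symplectic homology and periodic orbits
near symplectic submanifolds, \emph{Comment. Math. Helv.} \textbf{79} (2004),
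554--581.

\bibitem[FHV]{FHV}
A. Floer, H. Hofer, C. Viterbo, The Weinstein conjecture in $P\times\C^l$,
\emph{Math. Z.} \textbf{203} (1990), 469--482.

\bibitem[GG1]{GG}
V.L. Ginzburg, B.Z. G\"urel, Relative Hofer--Zehnder capacity and periodic
orbits in twisted cotangent bundles, \emph{Duke Math. J.} \textbf{123} (2004),
1--47; arXiv:math/0301073.

\bibitem[GG2]{GG2}
V.L. Ginzburg, B.Z. G\"urel, Periodic orbits of twisted geodesic flows and the
Weinstein--Moser theorem, \emph{Comment. Math. Helv.} \textbf{84} (2009),
865--907.

\bibitem[GK]{GK}
V.L. Ginzburg, E. Kerman, Periodic orbits of Hamiltonian flows near symplectic
extrema, \emph{Pacific J. Math.} \textbf{206} (2002), 69--91.

\bibitem[Gr]{Gr}
M. Gromov, Pseudo holomorphic curves in symplectic manifolds, \emph{Invent.
Math.} \textbf{82} (1985), 307--347.

\bibitem[G\"u]{Gu}
B.Z. G\"urel, Totally non-coisotropic displacement and its applications to
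Hamiltonian dynamics, \emph{Commun. Contemp. Math.} \textbf{10} (2008),
1103--1128.

\bibitem[HV]{HV}
H. Hofer, C. Viterbo, The Weinstein conjecture in the presence of holomorphic
spheres, \emph{Comm. Pure Appl. Math.} \textbf{45} (1992), 583--622.

\bibitem[HZ]{HZ}
H. Hofer, E. Zehnder, \emph{Symplectic Invariants and Hamiltonian Dynamics},
Birkh\"auser, Basel, 1994.

\bibitem[Ke]{Ke}
E. Kerman, Squeezing in Floer theory and refined Hofer--Zehnder capacities of
sets near symplectic submanifolds, \emph{Geom. Topol.} \textbf{9} (2005),
1775--1834.

\bibitem[Lu]{Lu}
G. Lu, Finiteness of the Hofer--Zehnder capacity of neighborhoods of symplectic
submanifolds, \emph{Int. Math. Res. Not.} (2006), Art. ID 76520.

\bibitem[Ma]{Ma}
L. Macarini, Hofer--Zehnder capacity and Hamiltonian circle actions,
\emph{Commun. Contemp. Math.} \textbf{6} (2004), 913--945.

\bibitem[MS]{MS}
D. McDuff, D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology},
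second edition, Amer. Math. Soc., Providence, RI, 2012.

\bibitem[Sc]{Sc}
F. Schlenk, Applications of Hofer's geometry to Hamiltonian dynamics,
\emph{Comment. Math. Helv.} \textbf{81} (2006), 105--121.

\bibitem[Si]{Si}
J.-C. Sikorav, Some properties of holomorphic curves in almost complex
manifolds, in \emph{Holomorphic Curves in Symplectic Geometry}, Progr. Math.
\textbf{117}, Birkh\"auser, Basel, 1994, 165--189.

\bibitem[St]{St}
M. Struwe, Existence of periodic solutions of Hamiltonian systems on almost
every energy surface, \emph{Bol. Soc. Brasil. Mat.} \textbf{20} (1990), 49--58.

\bibitem[Us]{Us}
M. Usher, Floer homology in disk bundles and symplectically twisted geodesic
flows, \emph{J. Mod. Dyn.} \textbf{3} (2009), 61--101; arXiv:0807.1694.

\end{thebibliography}

\end{document}
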